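\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\e}{{\mathrm e}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Convergence and divergence of the two-way diffusion series for an active Brownian particle at a partially absorbing wall}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An active Brownian particle (ABP) that reaches the wall of a channel stays there until it has turned away, and it may be killed in the meantime. The mean first passage time (MFPT) for killing is governed by a two-way diffusion problem. A Neumann series has been proposed for this problem, but its convergence was left open. Numerical extrapolation suggested that the iterated operator has norm less than one. In this paper we prove that its spectrum always contains $[-1,0]$, so that it is never a contraction. For each value $s$ of the Laplace variable there is a critical channel width, below which the series converges, more slowly than any geometric series, and above which it diverges exponentially. The critical width is bounded away from zero, is infinite for large $s$, and is at most $\pi/2$ persistence lengths as $s\to0$. We then show that a conjugate gradient recombination of the same terms converges like $(3-2\sqrt2)^n$ for every width and every $s\ge0$, and that this rate is optimal. This yields the MFPT with a proved error estimate and with no assumption about the arrival statistics at the wall.
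\end{abstract}

\section{Introduction}

Swimming bacteria and self-propelled colloids convert energy into persistent motion, and this changes how they interact with boundaries \cite{Bechinger}. A standard model is the active Brownian particle (ABP), which moves at speed $v_0$ along a direction $\theta$ that diffuses with rotational diffusivity $D$. Without translational noise, an ABP that meets a wall remains in contact with it until its direction becomes tangential. The resulting accumulation in a channel has been analyzed in Refs.~\cite{Lee,WHB}, and the duration of a single contact in Ref.~\cite{Moen}.

Suppose that one wall also kills a bound particle at a rate $\kappa_0$. By splitting trajectories into contacts and excursions, Bressloff \cite{Bressloff} expressed the mean first passage time (MFPT) for killing as
\begin{equation}\label{old}
\tau=\frac1{\kappa_0}+\frac{\pi_{\rm esc}}{\pi_{\rm abs}}\,\overline\tau .
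\end{equation}
Here $\overline\tau$ is the mean duration of an excursion, and the probabilities $\pi_{\rm esc},\pi_{\rm abs}$ of escape and absorption are averaged over the density $g$ of arrival angles. Both $\overline\tau$ and $g$ have to be supplied. Finding them is a two-way diffusion problem, in which data are prescribed on half of the angles at each wall \cite{Fisch,Beals}.

Half-space problems of this type can be treated by complex variable methods \cite{Marshall,Hagan}. For a channel, Wagner, Hagan and Baskaran \cite{WHB} introduced an iteration, which Wagner and Beals \cite{WB} formulated as a Neumann series $\sum_n\W_L^nv$. From a power-law fit to the norms of finite truncations, they suggested that $\|\W_L\|<1$ when the velocity has a simple zero, as it does for an ABP. They also observed, for an ABP with a drift, that a small eigenvalue can cause divergence. Ref.~\cite{Bressloff} extended the series to Laplace space and identified its convergence as the main open mathematical question. More recently, Baouche, Gu\'eneau and Kurzthaler \cite{BGK} treated channels with translational noise at low and high activity. Tzella {\em et al.} \cite{Tzella} showed by a similarity analysis that the stationary flux of particles leaving a wall is infinite, so the point sources used to describe re-entry need to be reinterpreted. Neither work addresses convergence.

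In this paper we answer the convergence question and use the answer to remove the unknown inputs from equation (\ref{old}). We show that $\|\W_L\|<1$ is false, both in Laplace space and in steady state. The Laplace-space series converges below a critical width and diverges above it (Theorem~\ref{thm1}). In particular, it diverges at small $s$, the regime that determines the MFPT, whenever the width exceeds $\pi v_0/2D$. A different linear combination of its terms converges at an optimal geometric rate, uniformly in the width (Theorem~\ref{thm2}).

The paper is organized as follows. Section 2 introduces the model and the series. In section 3 we express the MFPT through a two-way problem with bounded data and write that problem in matrix form. This step adapts Siegmund duality \cite{Siegmund,GT,BGK} to killing. The spectrum of $\W_L$ is analyzed in section 4, and the modified scheme in section 5. Appendices A--C prove three lemmas about a Weyl function. The use of such functions for indefinite Sturm--Liouville problems is well established \cite{Kostenko}, and our norm estimates follow Schur's proof of Hilbert's inequality \cite{HLP}.

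\section{Active Brownian particle confined to a channel}

\subsection{The model}

We choose units with $v_0=D=1$, so that the width $L$ is measured in persistence lengths $v_0/D$, and write $\kappa=\kappa_0/D>0$. The motion across the channel is unchanged by $\theta\to-\theta$. For $\theta\in[-\pi,\pi]$ we therefore set $\phi=\pi/2-|\theta|$, so that $\cos\theta=\sin\phi$, and let
\[
\I=(-\pi/2,\pi/2),\qquad \I_+=(0,\pi/2),\qquad \I_-=(-\pi/2,0).
\]
The orientation $\Phi(t)$ is a Brownian motion with generator $\partial_\phi^2$, reflected at $\pm\pi/2$. The position $X(t)$ is the Skorokhod reflection of $\int_0^t\sin\Phi\,dt'$ in $[0,L]$. Thus, for almost every $t$, we have $\dot X=1_{\{0<X<L\}}\sin\Phi$, with $\Phi\le0$ if $X=0$ and $\Phi\ge0$ if $X=L$.

The particle is killed at rate $\kappa$ while $X=0$. As in Ref.~\cite{Bressloff}, it starts bound to that wall, with $\Phi(0)=\phi_0\le0$. Let $T$ be the killing time, and let $\widetilde S(s)$ be the Laplace transform of the survival probability. The MFPT $\tau=\widetilde S(0)$ is finite. Indeed, from any state there is a probability bounded below that, within unit time, $\Phi$ falls below $-\pi/6$ and then stays there for a time $2L+1$.

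\subsection{The two-way diffusion problem and its Neumann series}

For $s\ge0$ consider
\begin{equation}\label{twoway}
\sin\phi\,\frac{\partial p}{\partial x}=\frac{\partial^2p}{\partial\phi^2}-sp,\qquad
p(0,\cdot)=v\ \mbox{on }\I_+,\quad p(L,\cdot)=v\ \mbox{on }\I_- ,
\end{equation}
with Neumann conditions at $\phi=\pm\pi/2$. Let $\calH=L^2(\I,|\sin\phi|\,d\phi)$ and $[f,g]=\int_\I fg\sin\phi\,d\phi$. Separation of variables leads to
\begin{equation}\label{eig}
-\Theta''+s\Theta=\mu\sin\phi\,\Theta,\qquad \Theta'(\pm\pi/2)=0 .
\end{equation}

We use the following result of Beals \cite{Beals}; see also Ref.~\cite{CL} and sections II--III of Ref.~\cite{WB}. For $s>0$ the eigenvalues are real, simple and nonzero. By symmetry they are $\pm\mu_k$ with $0<\mu_1<\mu_2<\dots$, and the eigenfunctions are $\Theta_k(\phi)$ and $\Theta_{-k}(\phi)=\Theta_k(-\phi)$. When normalized by $[\Theta_j,\Theta_k]=\sgn(k)\delta_{jk}$, they form a Riesz basis of $\calH$. For $s=0$ we have $\mu_1=0$, and the same holds with $\Theta_{\pm1}$ replaced by $1$ and $\sin\phi$. These two functions are $[\cdot,\cdot]$-orthogonal to the other eigenfunctions.

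By a solution of (\ref{twoway}) we mean an expansion
\begin{equation}\label{exp}
p=\sum_{k\ge1}\left(c_k\e^{-\mu_kx}\Theta_k+c_{-k}\e^{-\mu_k(L-x)}\Theta_{-k}\right)
\end{equation}
with square-summable coefficients that takes the given boundary values. For $s=0$ the term $k=1$ is replaced by $\alpha_0+\alpha_1(\sin\phi-x)$. Solutions are unique. To see this, note that
\[
[p,p]\big|_{x=0}-[p,p]\big|_{x=L}=\sum_k(1-\e^{-2\mu_kL})(c_k^2+c_{-k}^2)+\pi L\alpha_1^2,
\]
where the last term is present only for $s=0$. If $v=0$, the left-hand side is nonpositive, so all $c_k$ and $\alpha_1$ vanish, and then so does $\alpha_0$.

Now let $s>0$. Let $\calQ_\pm$ be multiplication by $1_{\I_\pm}$, let $\calP_\pm$ be the projection onto the modes with $\pm k>0$, and let ${\mathcal M}_L\Theta_k=\e^{-\mu_{|k|}L}\Theta_k$. In terms of $F=\sum_{k\neq0}c_k\Theta_k$, the boundary conditions read
\begin{equation}\label{W}
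(I-\W_L)F=v,\qquad \W_L=(\calQ_+\calP_-+\calQ_-\calP_+)(I-{\mathcal M}_L).
\end{equation}
The series of Refs.~\cite{WB,Bressloff}, restricted to data that are even in $\theta$, is
\begin{equation}\label{series}
F=\sum_{n\ge0}\W_L^nv .
\end{equation}

\section{Calculation of the killing MFPT}

\subsection{Reduction to a problem with bounded data}

Let $\Gamma(dx,d\phi)={\mathbb E}\int_0^T\e^{-st}1_{\{X\in dx,\Phi\in d\phi\}}dt$. Denote by $N$ its angular marginal, and by $Q_0,Q_L$ its parts on the two walls. Then $\widetilde S=\int_\I N$. Dynkin's formula for functions of $\phi$ alone gives $sN-N''=\delta_{\phi_0}-\kappa Q_0$ with Neumann conditions. Hence $N$ has a Lipschitz density, $Q_0$ and $Q_L$ have bounded densities, and
\begin{equation}\label{weak}
\int_\I(N'\chi'+sN\chi+\kappa Q_0\chi)\,d\phi=\chi(\phi_0),\qquad \chi\in H^1(\I).
\end{equation}
Since $Q_0=0$ on $\I_+$, we have $N=a\,e_s$ there, where $a=N(0)$ and
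\[
e_q(\phi)=\frac{\cosh(\sqrt q\,[\pi/2-\phi])}{\cosh(\sqrt q\,\pi/2)} .
\]

Next let $\psi$ be a smooth solution of $\sin\phi\,\psi_x+\psi_{\phi\phi}=s\psi$ with Neumann conditions. We apply Dynkin's formula to $\Psi=\int_0^x\psi\,dx'$. This function vanishes at $x=0$, so the initial term and the killing term drop out. Moreover,
\[
1_{\{0<x<L\}}\sin\phi\,\Psi_x+\Psi_{\phi\phi}-s\Psi=\sin\phi\left[\psi(0,\phi)-1_{\{x=0\text{ or }L\}}\psi(x,\phi)\right].
\]
Integrating against $\Gamma$ gives
\begin{equation}\label{mom}
[\psi(0,\cdot),N-Q_0]=[\psi(L,\cdot),Q_L].
\end{equation}
Take $\psi=\e^{\pm\mu_kx}\Theta_{\pm k}$, together with $\psi=1$ and $\psi=x+\sin\phi$ if $s=0$, and expand $N-Q_0$ and $Q_L$ in the Riesz basis. Equation (\ref{mom}) then says that these two functions are the values at $x=0$ and $x=L$ of a single expansion (\ref{exp}). Since $Q_L=0$ on $\I_-$, this expansion solves (\ref{twoway}) with $v=a\,e_s1_{\I_+}$.

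If $a=0$, uniqueness gives $Q_0=N$. Equation (\ref{weak}) then fails for the test function
\[
\chi=e_s(\phi)\ \mbox{ on }\I_+,\qquad \chi=e_{s+\kappa}(-\phi)\ \mbox{ on }\I_- ,
\]
because its left-hand side vanishes. Hence $a>0$, and problem (\ref{twoway}) with
\begin{equation}\label{datum}
v=e_s1_{\I_+}
\end{equation}
has a solution $p$. We define the reflected profile $R(\phi)=p(0,-\phi)$, $\phi\in\I_+$. It depends only on $s$ and $L$, and it satisfies $aR(\phi)=(N-Q_0)(-\phi)\ge0$. Taking $\phi_0=0$, we have $N''\ge0$ on $\I_-$ and $N'(-\pi/2)=0$, so that $N\le a$ there. Thus
\begin{equation}\label{R01}
0\le R\le1 .
\end{equation}

Substituting the above $\chi$ into equation (\ref{weak}), and using $-e_q'(0)=q\int_{\I_+}e_q$, yields
\begin{equation}\label{a}
a\int_{\I_+}\left[se_s+se_{s+\kappa}+\kappa(1-R)e_{s+\kappa}\right]d\phi=e_{s+\kappa}(|\phi_0|).
\end{equation}
In particular the integral is positive. The choice $\chi=1$ gives
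\begin{equation}\label{S}
(s+\kappa)\widetilde S(s)=1+\kappa a\int_{\I_+}(e_s+R)\,d\phi .
\end{equation}
At $s=0$ we obtain
\begin{equation}\label{tau}
\tau=\frac1\kappa+e_\kappa(|\phi_0|)\,\frac{\int_{\I_+}(1+R)\,d\phi}{\kappa\int_{\I_+}(1-R)e_\kappa\,d\phi}.
\end{equation}
The factor $e_\kappa(|\phi_0|)$ is the escape probability $\pi_{\rm esc}$, so the quotient takes the place of $\overline\tau/\pi_{\rm abs}$ in equation (\ref{old}). It remains to construct $R$.

\subsection{Matrix form of the boundary conditions}

Let $U(\phi,z)$ solve
\[
U''=(s+z\sin\phi)U\ \mbox{ on }\I_+,\qquad U(0,z)=1,\quad U'(\pi/2,z)=0,
\]
and define the Weyl function $m(z)=-U'(0,z)$. It is meromorphic, with poles only on the negative axis. Green's identity gives
\begin{equation}\label{green}
\int_{\I_+}U(\phi,z)U(\phi,z')\sin\phi\,d\phi=\frac{m(z)-m(z')}{z-z'} .
\end{equation}
For $\mu_k>0$, equation (\ref{eig}) shows that $|\Theta_k|$ increases on $\I_-$, so we may take $t_k:=\Theta_k(0)>0$. Then $\Theta_k(\mp\phi)=t_kU(\phi,\pm\mu_k)$ on $\I_+$, and continuity of $\Theta_k'$ gives $m(-\mu_k)=-m(\mu_k)$.

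By equation (\ref{green}), the coefficients of $\calQ_-\Theta_k$ on $\Theta_j$ and $\Theta_{-j}$ are, respectively,
\[
-t_jt_k\frac{m(\mu_j)-m(\mu_k)}{\mu_j-\mu_k},\qquad t_jt_k\frac{m(\mu_j)+m(\mu_k)}{\mu_j+\mu_k}\qquad(j,k>0).
\]
Since $\W_L$ commutes with $\phi\to-\phi$, we separate even and odd parts by writing $c_{\pm k}=t_k(h_k^+\pm h_k^-)$. Then $\W_L$ acts as $\K_+$ on $h^+$ and as $-\K_-$ on $h^-$, where
\begin{equation}\label{K}
(\K_\pm h)_j=\sum_{k\ge1}b_\pm(\mu_j,\mu_k)\,\omega_kh_k,\qquad
\omega_k=r_k\frac{1-\e^{-\mu_kL}}{\mu_k},\quad r_k=\mu_kt_k^2,
\end{equation}
and
\begin{equation}\label{b}
b_+(\mu,\nu)=2\frac{\mu m(\nu)-\nu m(\mu)}{\mu^2-\nu^2},\qquad
b_-(\mu,\nu)=2\frac{\mu m(\mu)-\nu m(\nu)}{\mu^2-\nu^2}.
\end{equation}
Diagonal values are defined by continuity. The operators $\K_\pm$ are symmetric on the space $\ell^2(\omega)$ with norm $\|h\|^2=\sum_k\omega_k|h_k|^2$. For $s>0$, the norm of $(h^+,h^-)$ is equivalent to the $\calH$ norm of $F$.

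Since $e_s=U(\cdot,0)$, equation (\ref{green}) also gives the coefficients of the datum (\ref{datum}). The boundary conditions become
\begin{equation}\label{sys}
(I-\K_+)h^+=d^+,\quad (I+\K_-)h^-=d^-,\qquad d^+_k=\frac{m(0)}{\mu_k},\quad d_k^-=\frac{m(\mu_k)}{\mu_k},
\end{equation}
and
\begin{equation}\label{Rs}
R(\phi)=\sum_{k\ge1}t_k\left[(h_k^++h_k^-)\Theta_k(-\phi)+(h_k^+-h_k^-)\e^{-\mu_kL}\Theta_k(\phi)\right].
\end{equation}

For $s=0$ only the odd equation is needed. Here $m(0)=0$ and $m'(0)=1$, and we set
\[
r_1=1/\pi,\qquad \omega_1=L/\pi,\qquad d_1^-=1,\qquad b_-(0,0)=2 .
\]
By uniqueness, $p-1/2$ is odd under $(x,\phi)\to(L-x,-\phi)$. Therefore
\begin{equation}\label{R0}
p=\frac12+\frac{h_1^-}\pi(L-2x+2\sin\phi)+\sum_{k\ge2}t_kh_k^-\left[\e^{-\mu_kx}\Theta_k-\e^{-\mu_k(L-x)}\Theta_{-k}\right],
\end{equation}
and the boundary conditions are
\[
\tfrac12\sgn\phi=\frac{h_1^-}\pi(L\sgn\phi+2\sin\phi)+(I-\W_L)\sum_{k\ge2}t_kh_k^-(\Theta_k-\Theta_{-k}).
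\]
We pair this equation with $1$ and with $\Theta_j$, $j\ge2$, using $[\sgn,1]=2$, $[\sin,1]=\pi/2$ and
\[
[\sgn,\Theta_j]=-2[\calQ_-\Theta_j,1]=t_jb_-(\mu_j,0).
\]
The results are the first and the $j$th rows of $(I+\K_-)h^-=d^-$.

\section{Convergence of the Neumann series}

\subsection{Upper bounds}

The matrices $\K_\pm$ are controlled by the single function
\[
w(y)=\re m(iy)=\int_{\I_+}\left(|U'|^2+s|U|^2\right)d\phi>0,\qquad y>0 .
\]
The following lemmas are proved in appendices A--C.

\begin{lemma}\label{lemA}
{\rm(i)} Uniformly for bounded $s\ge0$, we have $m(z)=C_0z^{1/3}+O(|z|^{-1/3})$ when $|z|\ge1$ and $|\arg z|\le3\pi/4$, where $C_0=-\Ai'(0)/\Ai(0)$. Moreover, $w(y)=\frac{\sqrt3}2C_0y^{1/3}\e^{E(y)}$ with $|E|+y|E'|=O(y^{-2/3})$ for $y\ge1$.

{\rm(ii)} There is $s_0$ such that $y^{-1/3}w(y)$ is nonincreasing on $(0,\infty)$ if $s\ge s_0$.
\end{lemma}

\begin{lemma}\label{lemB}
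For $s\ge0$ we have $\mu_k\ge(k-1)^2$ and
\begin{gather}
\frac1{w(y)}=4\sum_{k\ge1}\frac{r_k}{\mu_k^2+y^2},\label{sum}\\
b_-(\mu,\nu)=\frac4\pi\int_0^\infty\frac{y^2w(y)\,dy}{(\mu^2+y^2)(\nu^2+y^2)},\quad
b_+(\mu,\nu)=\frac4\pi\int_0^\infty\frac{\mu\nu\, w(y)\,dy}{(\mu^2+y^2)(\nu^2+y^2)}.\label{gram}
\end{gather}
As $s\to0$, we have $\mu_1\to0$, $r_1\to1/\pi$ and $b_-(\mu_1,\mu_1)\to2$.
\end{lemma}

\begin{lemma}\label{lemC}
For $0\le\re\epsilon\le1/6$ and $\mu\ge0$, define
\[
f_\epsilon(\mu)=\int_1^\infty\frac{t^{-1/3-\epsilon}}{\mu^2+t^2}\,dt,\qquad
(\B f)(\mu)=\sum_kb_-(\mu,\mu_k)\,r_kf(\mu_k).
\]
Then $\mu f_\epsilon(\mu)=\gamma_\epsilon\mu^{-1/3-\epsilon}+O(1/\mu)$ for large $\mu$, with $\gamma_\epsilon$ continuous and nonzero, and
\begin{equation}\label{symbol}
(\B f_\epsilon)(\mu)=\beta(\epsilon)\,\mu f_\epsilon(\mu)+O\big((1+\mu)^{-2/3}\big),\qquad
\beta(\epsilon)=\frac1{2\cos\pi\epsilon-1}.
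\end{equation}
The errors are uniform for bounded $s$ and $\epsilon$. If $s\ge s_0$, then $f(\mu)=\mu^{-4/3}$ satisfies $\B f\le\mu f$.
\end{lemma}

By equation (\ref{gram}), the matrices $\K_\pm$ have positive entries and are positive semidefinite. We use the Schur test: if $\K_\pm h\le Ch$ for a positive sequence $h$, then $\|\K_\pm\|\le C$. For $s>0$, equations (\ref{sum}) and (\ref{gram}) and the bound $\omega_k\le t_k^2$ give
\[
\sum_kb_+(\mu,\mu_k)\omega_k\le\frac1\pi\int_0^\infty\frac{\mu\,dy}{\mu^2+y^2}=\frac12 .
\]
Hence
\begin{equation}\label{Kplus}
0\le\K_+\le\tfrac12 .
\end{equation}

For $\K_-$, take a positive function $f$ and set $h_k=r_kf(\mu_k)/\omega_k$. Then
\[
(\K_-h)_k=(\B f)(\mu_k),\qquad h_k\ge\max(\mu_k,1/L)\,f(\mu_k).
\]
If $s\ge s_0$, the last statement of Lemma~\ref{lemC} gives $\|\K_-\|\le1$ for every $L$.

If $0\le s\le s_0$, we choose $f=f_0-\frac12f_{1/6}\ge\frac12f_0>0$. Since $\beta(0)=1<\beta(1/6)$, equation (\ref{symbol}) gives
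\[
\B f=\mu f-\tfrac12\left[\beta(1/6)-1\right]\mu f_{1/6}+O\big((1+\mu)^{-2/3}\big).
\]
The middle term is of exact order $\mu^{-1/2}$, so it dominates the error. There are thus constants $\mu_*$ and $L_*>0$, independent of $s$ and $L$, such that $\B f\le\mu f$ for $\mu\ge\mu_*$ and $\B f\le f/L_*$ for $\mu\le\mu_*$. It follows that, for all $s\ge0$,
\begin{equation}\label{upper}
\rho(s,L):=\|\K_-\|\le\max(1,L/L_*).
\end{equation}
The same test shows that the compression of $\K_-$ to the indices with $\mu_k\ge\mu_*$ has norm at most one. At most $J:=\lceil\sqrt{\mu_*}\,\rceil$ indices are omitted. By the min-max principle, the spectrum of $\K_-$ above $1$ therefore consists of at most $J$ eigenvalues, counted with multiplicity.

\subsection{Lower bounds}

Fix $s\ge0$ and $L>0$. For $0<q<1$, equation (\ref{sum}) shows that $\int_1^\infty y^{-q}w(y)^{-1}dy$ is comparable to $\sum_kr_k(1+\mu_k)^{-1-q}$. By Lemma~\ref{lemA},
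\begin{equation}\label{count}
\sum_k\omega_k(1+\mu_k)^{-q}<\infty\quad\mbox{if and only if}\quad q>2/3 .
\end{equation}

Let $\epsilon=\delta+i\sigma$, with $0<\delta\le1/6$ and $\sigma$ a fixed real number, and set $h_k=\mu_kf_\epsilon(\mu_k)$. Then
\[
(\K_-h)_j=(\B f_\epsilon)(\mu_j)-\sum_kb_-(\mu_j,\mu_k)\,r_k\e^{-\mu_kL}f_\epsilon(\mu_k).
\]
The last sum is $O((1+\mu_j)^{-2/3})$, because $b_-(\mu_j,\nu)\le b_-(\mu_j,0)=2d_j^-$. By equations (\ref{symbol}) and (\ref{count}), the norm $\|(\K_--\beta(\epsilon))h\|$ stays bounded as $\delta\to0$. On the other hand, $|h_k|$ is comparable to $\mu_k^{-1/3-\delta}$ for large $k$, so $\|h\|$ is finite and tends to infinity. Hence $\beta(i\sigma)=1/(2\cosh\pi\sigma-1)$ belongs to the spectrum. As $\sigma$ varies, this gives
\begin{equation}\label{band}
[0,1]\subset\operatorname{spec}\K_- .
\end{equation}

A second bound comes from the first diagonal entry. By Lemma~\ref{lemB},
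\begin{equation}\label{lower}
\rho(s,L)\ge b_-(\mu_1,\mu_1)\,\omega_1\longrightarrow 2L/\pi\qquad\mbox{as }s\to0 .
\end{equation}

\subsection{Results}

\begin{theorem}\label{thm1}
There are absolute constants $J$, $L_*>0$ and $s_0$ such that the following hold for all $s>0$ and $L>0$.

{\rm(a)} The operator $\W_L$ is similar to a self-adjoint operator and has spectral radius $\rho(s,L)\ge1$. Its spectrum is contained in $[-\rho,1/2]$ and contains $[-1,0]$. Below $-1$ it consists of at most $J$ eigenvalues.

{\rm(b)} There is a critical width $L_c(s)\in[L_*,\infty]$. If $L<L_c(s)$, then $\rho=1$ and the series (\ref{series}) converges to the solution for every $v\in\calH$. If $L>L_c(s)$, then $\rho>1$.

{\rm(c)} For the datum (\ref{datum}) of the killing problem and every $k\ge1$,
\[
\lim_{n\to\infty}\big|[\W_L^nv,\Theta_k]\big|^{1/n}=\rho(s,L).
\]
Thus the series diverges exponentially if $L>L_c(s)$, and it converges more slowly than any geometric series if $L<L_c(s)$.

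{\rm(d)} We have $L_c(s)=\infty$ for $s\ge s_0$, and $\limsup_{s\to0}L_c(s)\le\pi/2$.
\end{theorem}

\begin{proof}
Part (a) follows from equations (\ref{Kplus}) and (\ref{band}) and the eigenvalue count in section 4.1.

For (b), note that $\K_-$ is unitarily equivalent to the matrix $\sqrt{\omega_j\omega_k}\,b_-(\mu_j,\mu_k)$ on $\ell^2$, whose entries are positive and strictly increasing in $L$. Hence $\rho$ is nondecreasing in $L$. Put $L_c=\sup\{L:\rho(s,L)=1\}$, which is at least $L_*$ by equation (\ref{upper}). Suppose that $1$ is an eigenvalue of this matrix at some width $L$, with eigenvector $\xi$. Using $(|\xi_k|)$ as a trial vector gives $\rho(s,L')>1$ for all $L'>L$. So $1$ is not an eigenvalue when $L<L_c$, and the spectral theorem gives $\W_L^n\to0$ strongly. By (a), $F=(I-\W_L)^{-1}v$ exists, and the error after $n$ terms is $\W_L^nF$.

For (c), we have
\[
[\W_L^nv,\Theta_k]=t_k\left\{(\K_+^nd^+)_k+(-1)^n(\K_-^nd^-)_k\right\}.
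\]
The first term is $O(2^{-n})$ and the second is $O(\rho^n)$. Let $u$ be the $k$th coordinate vector. Since $d^-$ is positive, $(\K_-^nd^-)_k\ge c\langle u,\K_-^nu\rangle$ for some $c>0$. The $n$th root of the right-hand side tends to the largest point $\rho'$ in the support of the spectral measure of $u$. Every finitely supported $f$ satisfies $|f|\le C\K_-u$ componentwise, so $\langle f,\K_-^nf\rangle\le C^2\langle u,\K_-^{n+2}u\rangle$. The spectral measure of $f$ is therefore supported in $[0,\rho']$. Such $f$ are dense, and hence $\rho'=\rho$.

Part (d) follows from section 4.1 and equation (\ref{lower}).
\end{proof}

Part (c) concerns individual coefficients, so the conclusion cannot be avoided by changing the norm. The steady-state criterion also fails. Wagner and Beals \cite{WB} define $\W_L$ at $s=0$ on the closed span $\calH_1$ of the modes with nonzero eigenvalues. They iterate $P\W_L$, where $P$ is a bounded projection onto $\calH_1$ with a two-dimensional kernel.

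\begin{corollary}
For the steady-state problem and every $L>0$, the point $-1$ lies in the spectrum of $P\W_L$. Moreover, $\|P\W_L\|\ge1$ and $\|\W_L\|\ge1$.
\end{corollary}

\begin{proof}
It suffices to consider the invariant subspace of functions that are even in $\theta$. Let $P_0$ project onto $\calH_1$ along $1$ and $\sin\phi$. On odd functions of $\phi$, the operator $P_0\W_L$ is $-\K_-$ with its first row and column deleted. This deletion preserves the essential spectrum, which contains $-1$ by equation (\ref{band}). There are thus unit vectors $F_n\in\calH_1$, tending weakly to zero, with $(P_0\W_L+I)F_n\to0$. Since $I-P_0$ and $P-P_0$ have finite rank, $(\W_L+I)F_n$ and $(P\W_L+I)F_n$ also tend to zero.
\end{proof}

This does not conflict with the values computed in Ref.~\cite{WB} for finitely many modes. Only their extrapolation fails.

The reformulation in section 3.1 was also necessary. Ref.~\cite{Bressloff} uses point sources of the form $\delta(\phi-\varepsilon)/\sin\phi$ and lets $\varepsilon\to0$. The coefficients of such a source tend to $\pm t_k$, which corresponds to the odd sequence $(1,1,\dots)$. The first correction then contains $\sum_kb_-(\mu_j,\mu_k)\omega_k$. Since $b_-(\mu_j,\nu)\sim2C_0\nu^{-2/3}$, equation (\ref{count}) shows that this sum is infinite for every $s$ and $L$.

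\section{Modified summation scheme}

The spectral information that rules out a contraction also shows how to sum the series. Write either of equations (\ref{sys}) as $Ah=d$, where $A=I-\K_+$ or $A=I+\K_-$. In both cases $A\ge1/2$, so $\|f\|_A^2=\langle f,Af\rangle$ defines a norm. Let $h^{(n)}$ minimize $\langle f,Af\rangle-2\langle f,d\rangle$ over the span of the first $n$ terms
\[
d,\ \K_\pm d,\ \dots,\ \K_\pm^{n-1}d .
\]
This is the $n$th conjugate gradient iterate. Like the Neumann series, it costs one application of $\K_\pm$ per step.

Let $R^{(n)}$ be obtained by inserting $h^{(n)}$ into equation (\ref{Rs}), or into equation (\ref{R0}) if $s=0$, and replacing values outside $[0,1]$ by the nearest endpoint. Let $\widetilde S^{(n)}$ and $\tau^{(n)}$ be given by equations (\ref{a})--(\ref{tau}) with $R^{(n)}$ in place of $R$.

\begin{theorem}\label{thm2}
Let $\lambda=3-2\sqrt2$. For all $s\ge0$, $L>0$ and $n\ge J$,
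\begin{equation}\label{cg}
\|h-h^{(n)}\|_A\le2\lambda^{n-J}\|h\|_A .
\end{equation}
For every $\kappa>0$ and $\phi_0\le0$, as $n\to\infty$,
\begin{equation}\label{final}
|\tau-\tau^{(n)}|=O(\sqrt n\,\lambda^n),\qquad |\widetilde S(s)-\widetilde S^{(n)}(s)|=O(\sqrt n\,\lambda^n),
\end{equation}
with constants depending on $s$, $L$ and $\kappa$. The rate $\lambda$ is optimal in operator norm: any fixed linear combination of the first $n$ terms of the odd series has relative error at least $\lambda^n$ in the supremum over all data.
\end{theorem}

\begin{proof}
The error of any combination of the first $n$ terms is $\Pi(A)h$, where $\Pi$ is a polynomial of degree at most $n$ with $\Pi(0)=1$. The iterate $h^{(n)}$ minimizes the $A$-norm of this error. For $A=I+\K_-$, the spectrum consists of $[1,2]$ and $j\le J$ eigenvalues $\zeta_i>2$. Following the usual treatment of outlying eigenvalues \cite{AL}, take
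\[
\Pi(x)=\frac{T_{n-j}(3-2x)}{T_{n-j}(3)}\prod_{i=1}^j\left(1-\frac x{\zeta_i}\right),
\]
where $T_n$ is the Chebyshev polynomial. This vanishes at each $\zeta_i$, and on $[1,2]$ it is bounded by $1/T_{n-j}(3)\le2\lambda^{n-J}$. For $A=I-\K_+$ the spectrum lies in $[1/2,1]$, and we take $\Pi(x)=T_n(3-4x)/T_n(3)$. This proves (\ref{cg}). Conversely, equation (\ref{band}) and Chebyshev's extremal property give
\[
\|\Pi(I+\K_-)\|\ge\max_{[1,2]}|\Pi|\ge1/T_n(3)\ge\lambda^n
\]
for every admissible $\Pi$.

By the Riesz basis property and (\ref{R01}), the norm of $R-R^{(n)}$ in $L^2(\I_+,\sin\phi\,d\phi)$ is $O(\lambda^n)$. Also $|R-R^{(n)}|\le1$. Splitting the integral at $\phi=\lambda^n$ and applying the Cauchy--Schwarz inequality gives
\[
\int_{\I_+}|R-R^{(n)}|\,d\phi\le\lambda^n+C\lambda^n\left(\int_{\lambda^n}^{\pi/2}\frac{d\phi}{\sin\phi}\right)^{1/2}=O(\sqrt n\,\lambda^n).
\]
Since the integral in equation (\ref{a}) is positive, (\ref{final}) follows.
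\end{proof}

The restriction to finitely many modes can now be justified as well. The leading $M\times M$ block of $A$ is positive definite, and the solution $h^{[M]}$ of the truncated system is the $A$-orthogonal projection of $h$ onto the first $M$ coordinates. Hence $h^{[M]}\to h$. By the min-max principle, the truncated matrix has at most $J$ outlying eigenvalues, so its $n$th iterate has total error at most
\[
\|h-h^{[M]}\|_A+2\lambda^{n-J}\|h\|_A .
\]
The limits $M\to\infty$ and $n\to\infty$ may therefore be taken in any manner. The matrix entries require only $\mu_k$, $\Theta_k(0)$ and $m(\mu_k)=\Theta_k'(0)/\Theta_k(0)$.

\section{Conclusion}

We have determined when the two-way diffusion series for an ABP in a channel converges. Two mechanisms are involved. The tangential orientations produce a band of spectrum that ends exactly at $-1$, which prevents geometric convergence at any width. The slow diffusive mode pushes the spectral radius beyond one in wide channels. Neither obstructs the conjugate gradient scheme, which together with equation (\ref{tau}) gives the MFPT for every width and killing rate. Since $R$ does not depend on $\kappa$, one calculation serves for all killing rates.

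Some questions remain. We have not evaluated the constants $J$, $L_*$ and $s_0$, and Theorem~\ref{thm1} does not decide convergence at the single width $L=L_c(s)$. The steady-state series of Ref.~\cite{WB} treats the diffusive mode separately. We have shown that it is not a contraction, but not whether it converges strongly at every width. Finally, a torque on the particle would break the reflection symmetry used here and would require a matrix-valued Weyl function.

\appendix
\renewcommand{\thesection}{A}
\setcounter{equation}{0}
\section*{Appendix A: Airy asymptotics of the Weyl function}

We prove Lemma~\ref{lemA}. Suppose that $|\arg z|\le3\pi/4$ and $\Lambda:=s^{1/2}+|z|^{1/3}\ge1$. We compare $U$ with the decaying solution of $U_0''=(s+z\phi)U_0$ on $(0,\infty)$,
\[
U_0(\phi)=\frac{\Ai(z^{1/3}\phi+sz^{-2/3})}{\Ai(sz^{-2/3})},\qquad m_0(z,s)=-U_0'(0).
\]

In the variable $\xi=\Lambda\phi$, both equations take the form
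\[
u_{\xi\xi}=\left(s\Lambda^{-2}+z\Lambda^{-3}c(\xi)\right)u,\qquad 2\xi/\pi\le c(\xi)\le\xi,
\]
on an interval of length at least $\pi/2$. One of $s\Lambda^{-2}$ and $|z|\Lambda^{-3}$ is at least $1/8$. After multiplication by $\e^{-i\arg z/2}$, the associated quadratic form therefore has real part at least $c_1\|u\|_{H^1}^2$ on functions with $u(0)=0$, where $c_1>0$ is absolute.

Write either solution as a fixed cutoff function supported in $[0,1]$ plus such a function $u$. Testing the equation against $\e^{2\delta\xi}\overline u$, with $\delta>0$ small and absolute, gives $\|\e^{\delta\xi}u\|_{H^1}\le C$. Hence
\begin{equation}\label{decay}
|U|+|U_0|\le C\e^{-\delta\Lambda\phi}.
\end{equation}
Integrating the equation for $U_0$ from infinity shows that $U_0'(\pi/2)$ is exponentially small in $\Lambda$. Green's identity now gives
\begin{equation}\label{mm0}
m-m_0=z\int_{\I_+}(\sin\phi-\phi)UU_0\,d\phi+U(\pi/2)U_0'(\pi/2)=O(1/\Lambda),
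\end{equation}
since the first term is $O(|z|\Lambda^{-4})$. By Cauchy's estimate, $z\,\partial_z(m-m_0)=O(1/\Lambda)$ on the imaginary axis, provided that $|z|\ge2$ or $s\ge1$.

For bounded $s$ we have $m_0=C_0z^{1/3}+O(|z|^{-1/3})$, and this estimate can also be differentiated by Cauchy's formula. Part (i) follows, since $w$ is smooth and positive on compact ranges of $y\ge1$ and $s\ge0$.

For (ii), the scaling $m_0(\Lambda^3z,\Lambda^2s)=\Lambda m_0(z,s)$ gives $m_0-3z\partial_zm_0=2s\,\partial_sm_0$. Let $-a_n<0$ be the zeros of $\Ai$. Its Hadamard factorization gives $(\Ai'/\Ai)'(t)=-\sum_n(t+a_n)^{-2}$, so that
\[
\partial_sm_0=\int_0^\infty U_0^2\,d\phi=\sum_n\frac z{(s+a_nz^{2/3})^2}.
\]
For $z=iy$ with $y>0$, each term has argument in $[-\pi/6,\pi/2)$. At $z=0$ the integral equals $1/(2\sqrt s)$. Thus $\re\partial_sm_0$ is positive on the compact set $\{s^{1/2}+y^{1/3}=1\}$, and it is continuous there by (\ref{decay}). Scaling gives $\re\partial_sm_0\ge c_2/\Lambda$ with $c_2>0$. Consequently,
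\[
w(y)-3yw'(y)\ge(2c_2s-C)/\Lambda>0
\]
for all $y>0$ once $s$ is large enough.\qed

\renewcommand{\thesection}{B}
\setcounter{equation}{0}
\section*{Appendix B: Sum rule and integral representations}

We prove Lemma~\ref{lemB}. The function $m$ is analytic in the closed right half-plane and grows like $|z|^{1/3}$. Poisson's formula therefore gives
\[
m(\mu)=\frac2\pi\int_0^\infty\frac{\mu\,w(y)}{\mu^2+y^2}\,dy ,
\]
and substitution into equation (\ref{b}) yields (\ref{gram}).

Let $s>0$, and equip $H^1(\I)$ with the inner product $\int(f'g'+sfg)$. The form $[\cdot,\cdot]$ defines a compact, injective, self-adjoint operator on this space, with eigenvalues $\pm1/\mu_k$ and orthonormal eigenbasis $\Theta_{\pm k}/\sqrt{\mu_k}$. Since $[f,f]\le\int f^2$, the min-max principle gives $\mu_k\ge(k-1)^2+s$.

The Green's function of $-\partial_\phi^2+s-z\sin\phi$, with both arguments at $\phi=0$, equals $1/(m(z)+m(-z))$. Expanding it in the eigenbasis gives
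\begin{equation}\label{poles}
\frac1{m(z)+m(-z)}=\sum_kt_k^2\left(\frac1{\mu_k-z}+\frac1{\mu_k+z}\right)=\sum_k\frac{2r_k}{\mu_k^2-z^2}.
\end{equation}
Setting $z=iy$ gives (\ref{sum}).

Near $(z,s)=(0,0)$ we have $U=1-z\sin\phi+O(s+|z|^2)$. Since $m=\int_{\I_+}(s+z\sin\phi)U\,d\phi$,
\[
m(z)=\frac\pi2s+z-\frac\pi4z^2+O(s^2+s|z|+|z|^3).
\]
Thus $m(z)+m(-z)$ is analytic in $(s,z^2)$ with linear part $\pi s-\pi z^2/2$. It follows that $\mu_1^2\sim2s$ and $r_1\to1/\pi$, and that $b_-(\mu_1,\mu_1)=m(\mu_1)/\mu_1+m'(\mu_1)\to2$. The other eigenvalues are continuous at $s=0$ by Hurwitz's theorem, so the bound on $\mu_k$ persists.

Finally, for $s>0$ the function $1/w$ is a Stieltjes function of $y^2$, and this property survives the pointwise limit $s\to0$. The limit is meromorphic and vanishes at infinity, so it is again the sum of its pole terms. By equation (\ref{green}), the derivative of $m(z)+m(-z)$ at $\mu_k>0$ is $-1/t_k^2$. The expansion above gives the term with $r_1=1/\pi$. Hence (\ref{sum}) also holds at $s=0$.\qed

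\renewcommand{\thesection}{C}
\setcounter{equation}{0}
\section*{Appendix C: Action of the kernel on power laws}

We prove Lemma~\ref{lemC}. Suppose that $f(\mu)=\int_0^\infty\eta(t)(\mu^2+t^2)^{-1}dt$. Equations (\ref{sum}) and (\ref{gram}) and partial fractions give
\begin{equation}\label{Bf}
(\B f)(\mu)=\frac1\pi\int_0^\infty\frac{y^2}{\mu^2+y^2}\int_0^\infty\eta(t)G(y,t)\,dt\,dy,
\end{equation}
where
\[
G(y,t)=4w(y)\sum_k\frac{r_k}{(\mu_k^2+y^2)(\mu_k^2+t^2)}=\frac{w(y)/w(t)-1}{y^2-t^2}.
\]
In particular $0\le G\le t^{-2}$. Tonelli's theorem justifies (\ref{Bf}) for $\eta\ge0$, and the complex densities below are dominated by such an $\eta$.

We first evaluate the model obtained by taking $\eta=t^{-1/3-\epsilon}$ on $(0,\infty)$ and replacing $G$ by
\[
G_0(y,t)=\frac{(y/t)^{1/3}-1}{y^2-t^2}.
\]
We use the standard integrals
\[
\int_0^\infty\frac{t^q\,dt}{1+t^2}=\frac\pi{2\cos(\pi q/2)},\qquad
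\int_0^\infty\frac{t^{p-1}-t^{q-1}}{1-t^2}\,dt=\frac\pi2\left(\cot\frac{\pi p}2-\cot\frac{\pi q}2\right),
\]
valid for $|\re q|<1$ and for $0<\re p,\re q<2$, respectively. Put $u=\pi\epsilon/2$. Then $\mu f=\gamma_\epsilon\mu^{-1/3-\epsilon}$ with $\gamma_\epsilon=\pi/[2\cos(\pi/6+u)]$, and
\[
g_0(y):=\int_0^\infty t^{-1/3-\epsilon}G_0\,dt=\frac{\pi\,y^{-4/3-\epsilon}}{4\sin(\pi/6-u)\cos(\pi/6+u)} .
\]
The outer integral in (\ref{Bf}) becomes
\begin{equation}\label{model}
\frac1\pi\int_0^\infty\frac{y^2g_0(y)}{\mu^2+y^2}\,dy=\frac{\gamma_\epsilon\,\mu^{-1/3-\epsilon}}{4\sin(\pi/6-u)\sin(\pi/6+u)}=\beta(\epsilon)\,\gamma_\epsilon\,\mu^{-1/3-\epsilon}.
\end{equation}
If $s\ge s_0$, Lemma~\ref{lemA}(ii) gives $G\le G_0$ everywhere. Taking $\epsilon=0$ proves the last statement of the lemma.

Now consider $f_\epsilon$. Removing the range $t<1$ changes $\mu f$ by $O(1/\mu)$, which proves the first statement. Let $g(y)=\int_1^\infty t^{-1/3-\epsilon}G\,dt$. We claim that
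\begin{equation}\label{gg0}
|g(y)-g_0(y)|\le Cy^{-5/3},\qquad y>0 .
\end{equation}
For $y\le1$ this follows from $|g|\le C$ and $|g_0|\le Cy^{-3/2}$. For $y\ge1$, the range $t<1$ contributes $O(y^{-5/3})$ to $g_0$, because $G_0\le(y/t)^{1/3}y^{-2}$ there. When $y,t\ge1$, Lemma~\ref{lemA}(i) gives
\[
|G-G_0|\le C\left(\frac yt\right)^{1/3}\frac{|t^{-2/3}-y^{-2/3}|}{|y^2-t^2|}.
\]
With $t=y\xi$, the corresponding contribution is at most
\[
Cy^{-2}\int_{1/y}^\infty\xi^{-2/3}\frac{|\xi^{-2/3}-1|}{|1-\xi^2|}\,d\xi\le Cy^{-5/3}.
\]
This proves (\ref{gg0}).

The resulting error in (\ref{Bf}) is at most $C\int_0^\infty y^{1/3}(\mu^2+y^2)^{-1}dy=O(\mu^{-2/3})$. Together with (\ref{model}), this gives (\ref{symbol}) for $\mu\ge1$. For $\mu\le1$, both $\mu f_\epsilon$ and $|\B f_\epsilon|\le\pi^{-1}\int_0^\infty|g|\,dy$ are bounded.\qed

\begin{thebibliography}{99}

\bibitem{Bechinger} C. Bechinger, R. Di Leonardo, H. L\"owen, C. Reichhardt, G. Volpe and G. Volpe, Active particles in complex and crowded environments. Rev. Mod. Phys. 88, 045006 (2016).

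\bibitem{Lee} C. F. Lee, Active particles under confinement: aggregation at the wall and gradient formation inside a channel. New J. Phys. 15, 055007 (2013).

\bibitem{WHB} C. G. Wagner, M. F. Hagan and A. Baskaran, Steady-state distributions of ideal active Brownian particles under confinement and forcing. J. Stat. Mech. 043203 (2017).

\bibitem{Moen} E. Q. Z. Moen {\em et al.}, Trapping of active Brownian and run-and-tumble particles: a first-passage time approach. arXiv:2208.00806 (2022).

\bibitem{Bressloff} P. C. Bressloff, Trapping of an active Brownian particle at a partially absorbing wall. arXiv:2302.09105 (2023).

\bibitem{Fisch} N. J. Fisch and M. D. Kruskal, Separating variables in two-way diffusion equations. J. Math. Phys. 21, 740 (1980).

\bibitem{Beals} R. Beals, Indefinite Sturm--Liouville problems and half-range completeness. J. Differential Equations 56, 391 (1985).

\bibitem{Marshall} T. W. Marshall and E. J. Watson, A drop of ink falls from my pen\dots\ it comes to earth, I know not when. J. Phys. A 18, 3531 (1985).

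\bibitem{Hagan} P. S. Hagan, C. R. Doering and C. D. Levermore, Mean exit times for particles driven by weakly colored noise. SIAM J. Appl. Math. 49, 1480 (1989).

\bibitem{WB} C. G. Wagner and R. Beals, Constructing solutions to two-way diffusion problems. J. Phys. A 52, 115204 (2019).

\bibitem{BGK} Y. Baouche, M. Gu\'eneau and C. Kurzthaler, Active Brownian dynamics in channels: first-passage and spatiotemporal properties via Siegmund duality. arXiv:2603.12080 (2026).

\bibitem{Tzella} A. Tzella, D. Loghin, D. J. Needham and J. Vanneste, Stationary distribution of active Brownian particles in a channel domain. arXiv:2611.03865 (2026).

\bibitem{Siegmund} D. Siegmund, The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes. Ann. Probab. 4, 914 (1976).

\bibitem{GT} M. Gu\'eneau and L. Touzo, Siegmund duality for physicists: a bridge between spatial and first-passage properties of continuous- and discrete-time stochastic processes. J. Stat. Mech. 083208 (2024).

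\bibitem{Kostenko} A. Kostenko, The similarity problem for indefinite Sturm--Liouville operators and the HELP inequality. Adv. Math. 246, 368 (2013).

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, {\em Inequalities}, chapter IX. Cambridge University Press (1952).

\bibitem{CL} B. \'Curgus and H. Langer, A Krein space approach to symmetric ordinary differential operators with an indefinite weight function. J. Differential Equations 79, 31 (1989).

\bibitem{AL} O. Axelsson and G. Lindskog, On the rate of convergence of the preconditioned conjugate gradient method. Numer. Math. 48, 499 (1986).

\end{thebibliography}

\end{document}
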